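# The regularized visible fold without blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using two consecutive blow-ups, Kristiansen described the transition map near a regularized visible fold and deduced that a grazing repelling cycle produces a unique saddle-node bifurcation. We give a short proof of both theorems. In coordinates given by a first integral of the upper vector field, the system is one scalar equation $dy/dX=2X+W$, where $W$ is positive, decreasing and convex in $y$. The passage through the fold is then controlled by the variational equation, Hölder's inequality and dominated convergence.

## 1. Introduction

### 1.1 Setting

Consider the planar system
$$\dot z=\phi\,Z_+(z,\alpha)+(1-\phi)\,Z_-(z,\alpha),\qquad z=(x,y),\quad \phi=\phi(y/\epsilon,\epsilon),\tag{1}$$
with smooth $Z_\pm$ and small $\epsilon>0$. As in [K], "smooth" means $C^l$ with $l$ large, and we assume the following.

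**(A1)** $\phi(w,\epsilon)$ is smooth on $\mathbb R\times[0,\epsilon_0]$, $\partial_w\phi>0$, $\phi(-\infty,\epsilon)=0$ and $\phi(+\infty,\epsilon)=1$.

**(A2)** There are integers $k,k_-\ge1$ and smooth positive functions $\phi_\pm$ on $[0,c_0]\times[0,c_1]$ such that, with $s=\epsilon/|y|\le c_0$ and $|y|\le c_1$,
$$1-\phi=s^k\phi_+(s,y)\quad(y>0),\qquad \phi=s^{k_-}\phi_-(s,|y|)\quad(y<0).$$

The letters $c,C$ denote positive constants independent of $\epsilon$ and $\alpha$. We write $Zu$ for the derivative of a function $u$ along a vector field $Z$.

### 1.2 The theorems

For the first theorem there is no parameter $\alpha$, and
$$Z_+=(1+f,\;2x+yg),\qquad Z_-=(0,1),\qquad f(0,0)=0,\tag{2}$$
with $f,g$ smooth near the origin. Fix a sufficiently small $\xi>0$. The $Z_+$-orbit of the origin meets the line $y=\delta$ at $x=\gamma_L$ and $x=\gamma_R$. We take $\delta\in(0,\xi)$ such that $-\xi<\gamma_L<0<\gamma_R<\xi$.

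Let $I_R$ be a small interval around $\gamma_R$. Let $(Q(x,\epsilon),\delta)$ be the first point at which the forward orbit of $(x,\delta)$ under (1) meets $I_R\times\{\delta\}$. Define a rescaled time $\tau$ by $dt/d\tau=\sqrt{y^2+\epsilon^2}$.

**Theorem A** ([K, Theorem 1.3]). *Assume (A1), (A2) and (2). The following hold for all sufficiently small $\epsilon>0$.*

**(a)** *Fix $0<\nu<\xi$ and put $J=[-\xi,-\nu]$. There is a locally invariant curve $S_\epsilon:\ y=\epsilon H(x,\epsilon)$, $x\in J$, with $H$ smooth up to $\epsilon=0$. The flow on it is a regular perturbation of the Filippov flow $\dot x=(1+f(x,0))/(1-2x)$.*

*The curve has a uniformly Lipschitz foliation by stable fibres, which are graphs over $|y|\le\xi$. In the time $\tau$, this foliation is invariant and points on a fibre approach its base point exponentially. As $\epsilon\to0$, the fibres converge to the orbits of $Z_\pm$ that reach $J\times\{0\}$.*

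**(b)** *The forward continuation of $S_\epsilon$ meets $I_R\times\{\delta\}$ at*
$$x=m(\epsilon)=\gamma_R+\epsilon^{2k/(2k+1)}m_1(\epsilon),$$
*where $m_1$ is continuous up to $\epsilon=0$ and $m_1(0)<0$.*

**(c)** *For each $\theta>0$, uniformly for $x\in[-\xi,\gamma_L-\theta]$,*
$$Q=m(\epsilon)+O(e^{-c/\epsilon}),\qquad Q_x=O(e^{-c/\epsilon}).$$

**(d)** *Fix $\upsilon\in(-1,0)$ and $0<\zeta<\min(|\upsilon|,1-|\upsilon|)$. One can choose $\delta,\theta,\chi>0$ so that, with $d_\epsilon=\chi\epsilon^{2k/(2k+1)}$, the following hold on $I_L=[-\xi,\gamma_L+\theta]$.*

- *(i) If $x\le\gamma_L-d_\epsilon$, then $|Q_x|\le\zeta$.*
- *(ii) If $|x-\gamma_L|\le d_\epsilon$, then $Q_x<0$ and $Q_{xx}\le-1/\zeta$. Exactly one such $x$ has $Q_x=\upsilon$.*
- *(iii) If $x\ge\gamma_L+d_\epsilon$, then $1-\zeta\le|Q_x|\le1+\zeta$.*

For the second theorem we replace (2) by three assumptions.

**(B1)** At $\alpha=0$, $Z_+$ has a hyperbolic repelling cycle $\Gamma_0\subset\{y\ge0\}$, with multiplier $1/\kappa>1$. It meets $y=0$ only at the origin, in a quadratic tangency.

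**(B2)** Its continuation $\Gamma_\alpha$ satisfies $Y'(0)>0$, where $Y(\alpha)=\min_{\Gamma_\alpha}y$.

**(B3)** $Z_-y>0$ at the origin when $\alpha=0$.

As in [K], cycles are counted locally, as fixed points of the return map to a short fixed transversal of $\Gamma_0$.

**Theorem B** ([K, Theorem 1.7]). *Assume (A1), (A2) and (B1)–(B3). There are $a>0$ and a function*
$$\alpha_{SN}(\epsilon)=\epsilon^{2k/(2k+1)}\alpha_2(\epsilon),$$
*with $\alpha_2$ continuous up to $\epsilon=0$ and $\alpha_2(0)>0$, such that for $|\alpha|<a$ and small $\epsilon>0$, system (1) has:*

- *no cycle if $\alpha<\alpha_{SN}$;*
- *exactly one cycle if $\alpha=\alpha_{SN}$, at which a nondegenerate saddle-node bifurcation occurs;*
- *exactly two cycles if $\alpha>\alpha_{SN}$, both hyperbolic, one attracting and one repelling.*

*The saddle-node cycle tends to $\Gamma_0$ in Hausdorff distance as $\epsilon\to0$.*

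Three points about the statements in [K] should be made explicit.

1. The inequalities in [K, Theorem 1.7] are printed the other way round. They correspond to $Y'(0)<0$, and follow from Theorem B by replacing $\alpha$ with $-\alpha$. Under (B2), the cycle $\Gamma_\alpha$ lies in $y>0$ for $\alpha>0$ and therefore persists on that side.
2. The fibres in [K, Appendix A] are constructed after multiplying the field by $\epsilon$ in the layer $y=O(\epsilon)$ and by $|y|$ outside it. The time $\tau$ expresses this convention in one formula.
3. For Theorem B, (A2) is understood to cover the heights reached by $\Gamma_0$, as in [K, Lemma 1.1]. Thus, near $\Gamma_0$ and away from $y=0$, the field (1) is smooth up to $\epsilon=0$, where it equals $Z_+$.

### 1.3 Previous work and what is new

Part (a) is classical; see [BST, LST, KH]. For Sotomayor–Teixeira regularizations, which are constant outside a strip and do not satisfy (A1), Bonet and Seara proved analogues of (b) and (c) by asymptotic methods [BS1]. They proposed obtaining the saddle-node from convexity of a return map, and carried this out in [BS2] through a Riccati equation. Novaes and Rondón [NR] treated higher-order tangencies in that class by blow-up.

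Under (A1)–(A2), Theorems A and B are due to Kristiansen [K], whose proof is the only one I know. A related saddle-node result for a hysteresis model [K2] also uses blow-up.

The contribution here is a new proof. It replaces the main steps of [K] as follows.

| Step | In [K] | Here |
|---|---|---|
| Reduction | Cylindrical and spherical blow-ups, each with three charts | One change of coordinates, independent of $\epsilon$ |
| Slope and concavity | A continuation argument for the time of flight in the Chini equation | The signs of two integrals (Lemma 1) |
| Contraction | Slow and centre manifolds followed through the charts | Hölder's inequality (Lemma 2) |
| Matching | Partial linearizations at two resonant saddles | Dominated convergence (Lemma 3) |

Apart from elementary ODE theory, the only external result is Fenichel's theorem, and it is used only for part (a).

The proof also gives some additional information. In the first-integral coordinate, the transition map is convex on an interval independent of $\epsilon$. The constants $m_1(0)$ and $\alpha_2(0)$ are identified in (9) and (11) and are nonzero, so the exponent $2k/(2k+1)$ is sharp. Theorem B is obtained without reducing to the form (2).

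The scaling and the Chini equation $v'=2u+v^{-k}$ come from [K], which also uses the sign of that equation's second variation. Measuring an orbit against the flow of $Z_+$ is in the spirit of Nordmark's discontinuity map [N].

## 2. Reduction to a scalar equation

In Sections 2 and 3 we assume only (A2) and
$$Z_+y=0,\qquad Z_+^2y>0,\qquad Z_-y>0\qquad\text{at }z=0,\ \alpha=0.$$
This covers both theorems.

**Coordinates.** Near the origin, $\{Z_+y=0\}$ is a smooth curve transverse to $Z_+$. Since $Z_+$ is horizontal there, the curve is parametrized by its height $h$. Flow from it along $Z_+$ for time $t$. In the coordinates $(t,h)$, Taylor's formula gives $y=h+t^2b(t,h)$ with $b$ smooth and positive.

Put $X=t\sqrt b$. Then $(X,y)$ are coordinates depending smoothly on $\alpha$, and near the origin
$$h=y-X^2,\qquad Z_+h=0,\qquad Z_+X>0,\qquad Z_-h>0.$$
In the case (2), we have $\partial X/\partial x=1$ at the origin.

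**The equation.** Where $y>0$ and $s=\epsilon/y$ is small, $\dot X>0$. By (A2), the orbits of (1) there are the solutions of
$$\frac{dy}{dX}=2X+W(X,y),\qquad\text{equivalently}\qquad\frac{dh}{dX}=W,\tag{3}$$
where
$$W=\frac{(1-\phi)Z_-h}{\phi Z_+X+(1-\phi)Z_-X}=s^k\,G(X,y,s,\alpha).$$
The function $G$ is smooth, and $\beta:=G(0)>0$. Define
$$\mu=(\beta\epsilon^k)^{1/(2k+1)},\qquad\text{so that}\qquad \epsilon/\mu^2\to0.$$

On functions of $y$ and $s=\epsilon/y$, the operator $y\,d/dy$ acts as $D=y\partial_y-s\partial_s$. Hence
$$W=\frac{\mu^{2k+1}}{y^{k}}G_0,\qquad W_y=-k\frac{\mu^{2k+1}}{y^{k+1}}G_1,\qquad W_{yy}=k(k+1)\frac{\mu^{2k+1}}{y^{k+2}}G_2,\tag{4}$$
where
$$G_0=G/\beta,\qquad G_1=\Big(1-\frac Dk\Big)G_0,\qquad G_2=\Big(1-\frac D{k+1}\Big)G_1.$$
Each $G_j$ is smooth in $(X,y,s,\alpha)$ and equals $1$ at the origin.

Fix $M$ large and then $r<\min(1/5,\beta M^{-k}/4)$ small, so that $\dot X>0$ and
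$$\tfrac12\le G_j\le2\qquad\text{for } |X|,|\alpha|\le r,\quad M\epsilon\le y\le2r.\tag{5}$$
In this region $0<W\le C$, $W_y<0$, $W_{yy}>0$ and $|W_\alpha|\le CW$.

**Trapping.** A solution starting in
$$B=\{|X|\le r,\ M\epsilon\le y\le r\}$$
stays in the region (5) until $X=r$. Indeed, on $y=M\epsilon$ its slope is at least $-2r+\beta M^{-k}/2>0$. On $y\ge r$ its slope is at most $2r+O(\epsilon^k)<1/2$, so it cannot rise from $r$ to $2r$.

Thus (3) describes the whole passage, including the sliding part.

## 3. Three lemmas

Fix $\ell\in(0,r]$. For $|h|\le\ell^2/2$, take the solution of (3) with $y(-\ell)=\ell^2+h$ and set
$$P(h)=y(\ell)-\ell^2 .$$
This is the transition map from $X=-\ell$ to $X=\ell$ in the coordinate $h$. It depends on $\epsilon$ and $\alpha$.

**Lemma 1 (convexity).** *On the whole domain of $P$,*
$$P(h)>\max(h,0),\qquad 0<P'<1,\qquad P''>0,\qquad|\partial_\alpha P|\le C\,(P(h)-h).$$

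*Proof.* The function $y-X^2$ increases along the solution and is positive at $X=0$. This gives the first inequality. The variational equation gives
$$E(X):=\frac{\partial y(X)}{\partial h}=\exp\int_{-\ell}^XW_y,\qquad P'=E(\ell),\qquad P''=E(\ell)\int_{-\ell}^{\ell}W_{yy}E.\tag{6}$$
Since $W_y<0<W_{yy}$, we have $0<P'<1$ and $P''>0$. Finally, $E$ is decreasing, so
$$|\partial_\alpha P|=\Big|\int_{-\ell}^\ell W_\alpha\,\frac{E(\ell)}{E(X)}\,dX\Big|\le C\int_{-\ell}^\ell W=C(P(h)-h).\qquad\square$$

**Lemma 2 (contraction).** *Suppose a solution starts at $(X_0,y_0)\in B$ with $X_0<0$ and $y_0-X_0^2=-\rho^2$, where $\rho>0$. Then*
$$\exp\int_{X_0}^{\ell}W_y\,dX\le C\exp\big(-c(\rho/\mu)^{2+1/k}\big).$$

*Proof.* The left side is at most $1$, so we may assume that $\rho/\mu$ is large.

While $X\le-2\rho$, we have $y\ge X^2-\rho^2\ge X^2/2$. By (4), the increase of $h$ on this part of the solution is at most
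$$C\mu^{2k+1}\int_{2\rho}^\infty t^{-2k}\,dt\le C(\mu/\rho)^{2k+1}\rho^2\le\rho^2/2.$$
But $h=y>0$ at $X=0$. Hence $\int_IW\ge\rho^2/2$ on the interval $I=[\max(X_0,-2\rho),0]$, whose length is at most $2\rho$.

By (4) and (5), $-W_y\ge c\mu^{-2-1/k}W^{1+1/k}$. Hölder's inequality now gives
$$-\int_{X_0}^\ell W_y\ge c\mu^{-2-1/k}|I|^{-1/k}\Big(\int_IW\Big)^{1+1/k}\ge c(\rho/\mu)^{2+1/k}.\qquad\square$$

**Lemma 3 (scaling limit).** *As $(\epsilon,\alpha)\to(0,0)$, the maps $F_{\epsilon,\alpha}(\eta)=\mu^{-2}P(\mu^2\eta)$ converge in $C^2$ on compact sets to a function $F:\mathbb R\to\mathbb R$ that depends only on $k$. It satisfies*
$$F(\eta)>\max(\eta,0),\qquad F''>0,\qquad F'(-\infty)=0,\qquad F'(+\infty)=1.$$
*Moreover, $\sigma:=F(-\infty)$ is positive, and $\mu^{-2}P(-\ell^2/2)\to\sigma$.*

*Proof.* Fix $A>0$ and let $|\eta|\le A$. With $X=\mu u$ and $y=\mu^2v$, equation (3) becomes
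$$v'=2u+v^{-k}G_0,\qquad |u|\le\ell/\mu .$$
Here the $G_j$ are evaluated at $(\mu u,\ \mu^2v,\ \epsilon/(\mu^2v),\ \alpha)$. Extend the solution to $\mathbb R$ by setting $G_j=0$ for $|u|>\ell/\mu$. Then $v-u^2$ is nondecreasing. It equals $\eta$ near $-\infty$ and $F_{\epsilon,\alpha}(\eta)$ near $+\infty$.

*A uniform bound.* Put $u_0=\sqrt{A+1}$. For $|u|\ge u_0$ we have $v\ge u^2-A\ge1$. For $|u|\le u_0$ we have $v'>0$ whenever $v^{-k}>4u_0$, so $v\ge(4u_0)^{-1/k}$ there. Therefore
$$v\ge c(1+u^2),\qquad v\le u^2+A+2\int_{\mathbb R}v^{-k}\le u^2+C,\tag{7}$$
with constants depending only on $A$ and $k$. It follows that $G_j\to1$ for each fixed $u$, uniformly in $|\eta|\le A$. By dominated convergence,
$$e:=\int_{\mathbb R}v^{-k}|G_0-1|\,du\to0\qquad\text{uniformly in }|\eta|\le A.$$

*Convergence.* Let $v,\tilde v$ correspond to the same $\eta$ and to two values of $(\epsilon,\alpha)$. Since $v\mapsto v^{-k}$ is decreasing,
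$$|v-\tilde v|'\le v^{-k}|G_0-1|+\tilde v^{-k}|\tilde G_0-1|\qquad\text{almost everywhere}.$$
The two functions agree near $-\infty$, so $\sup|v-\tilde v|\le e+\tilde e$. Hence $v$ converges, uniformly in $u$ and $\eta$, to a positive solution of
$$v_*(u)=u^2+\eta+\int_{-\infty}^uv_*^{-k}.$$
The same monotonicity shows that this solution is unique. Thus
$$F_{\epsilon,\alpha}(\eta)\to F(\eta):=\eta+\int_{\mathbb R}v_*^{-k}.$$

In the scaled variables, (6) reads
$$E(u)=\exp\Big(-k\int_{-\infty}^u\frac{G_1}{v^{k+1}}\Big),\qquad F_{\epsilon,\alpha}'=E(\infty),\qquad F_{\epsilon,\alpha}''=k(k+1)E(\infty)\int_{\mathbb R}\frac{G_2E}{v^{k+2}}.$$
By (7), these converge, uniformly in $|\eta|\le A$, to the same expressions with $v=v_*$ and $G_j=1$. This proves $C^2$ convergence, $0<F'<1$ and $F''>0$.

*The ends.* For $\eta>0$ we have $v_*\ge u^2+\eta$, so $F'(+\infty)=1$. Clearly $F(\eta)>\eta$. On $u\ge0$, the function $v_*-u^2$ increases from a positive value to $F$. Hence $F>0$ and
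$$F\ge\int_0^\infty(u^2+F)^{-k}du,$$
which bounds $F$ below by a positive constant. Since $F$ is increasing and convex, $\sigma>0$ and $F'(-\infty)=0$.

Finally, integrating the bound of Lemma 2 for $P'$ gives
$$0\le F_{\epsilon,\alpha}(-A)-\mu^{-2}P(-\ell^2/2)\le C\int_A^\infty\exp\big(-c\,t^{1+1/(2k)}\big)\,dt,$$
with $c,C$ independent of $A$. Let $(\epsilon,\alpha)\to(0,0)$ and then $A\to\infty$. $\square$

## 4. Proof of Theorem A(b)–(d)

Take $\xi\le r$ so small that $|X|\le r$ and $X_x>0$ on $[-\xi,\xi]^2$, and that $\phi(M,0)<1/(1+2\xi)$. Put $\ell=\sqrt\delta$. The points $(\gamma_L,\delta)$ and $(\gamma_R,\delta)$ then have $(X,h)=(-\ell,0)$ and $(\ell,0)$.

Near these two points, the field is smooth up to $\epsilon=0$ and transverse both to $y=\delta$ and to $X=\mp\ell$. Following orbits forward or backward therefore defines two smooth maps:

- $\Lambda_L(x,\epsilon)$, from $y=\delta$ with coordinate $x$ to $X=-\ell$ with coordinate $h$;
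- $\Lambda_R(h,\epsilon)$, from $X=\ell$ with coordinate $h$ to $y=\delta$ with coordinate $x$.

Since $dy/dX>0$ for $X\ge0$, the map $\Lambda_R$ gives the first arrival at $I_R\times\{\delta\}$. At $\epsilon=0$ the function $h$ is conserved, so
$$\lambda_L:=\partial_x\Lambda_L(\gamma_L,0)=2\ell X_x(\gamma_L,\delta)>0,\qquad\lambda_R:=\partial_h\Lambda_R(0,0)=\frac{-1}{2\ell X_x(\gamma_R,\delta)}<0.\tag{8}$$
In particular, $\lambda_L\lambda_R\to-1$ as $\delta\to0$.

### Parts (b) and (c)

From the independent proof of (a) in Section 6, we use only the existence of $S_\epsilon$ and the identity $\phi(H(x,0),0)=1/(1-2x)$. By (A1) and the choice of $\xi$, this identity gives $H(x,0)>M$ on $J$.

Hence, for a small fixed $\rho>0$, the set
$$\Omega=\{(X,y)\in B:\ X<0,\ h\le-\rho^2\}$$
contains $S_\epsilon$, the segment $[-\xi,\gamma_L-\theta]\times\{\delta\}$, and the point $(X,h)=(-\ell,-\ell^2/2)$.

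Let $\Pi(X_0,y_0)$ be the value of $h$ at $X=\ell$ on the solution through $(X_0,y_0)\in\Omega$. Since $\mu^{2+1/k}=\beta^{1/k}\epsilon$, Lemma 2 gives
$$\nabla\Pi=\big(-2X_0-W(X_0,y_0),\ 1\big)\exp\int_{X_0}^\ell W_y=O(e^{-c/\epsilon}).$$
Any two points of $\Omega$ are joined within $\Omega$ by a path of bounded length: go left to $X=-r$, then vertically, then right. So $\Pi$ is constant on $\Omega$ up to $O(e^{-c/\epsilon})$. By Lemma 3, its value is
$$P(-\ell^2/2)+O(e^{-c/\epsilon})=\mu^2(\sigma+o(1)).$$

Composing with $\Lambda_R$ proves (c). Since $\epsilon=o(\mu^2)$, it also gives $m(\epsilon)=\gamma_R+\lambda_R\sigma\mu^2+o(\mu^2)$. Thus
$$\lim_{\epsilon\to0}m_1(\epsilon)=\lambda_R\,\sigma\,\beta^{2/(2k+1)}<0.\tag{9}$$
For $\epsilon>0$, continuity of $m_1$ follows from continuous dependence of solutions. This proves (b).

### Part (d)

Choose $\delta$ so that $|\lambda_L\lambda_R+1|<\zeta/4$. Lemmas 1 and 3 give $0<P(h)\le|h|+P(0)$ and $P(0)\to0$. So for small $\theta$ and $\epsilon$ we have $Q=\Lambda_R\circ P\circ\Lambda_L$ on $|x-\gamma_L|\le\theta$, and there
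$$Q_x=-q(x,\epsilon)\,P'(\Lambda_L(x,\epsilon)),\qquad |q-1|\le\zeta/2.$$
By Lemma 1, the factor $P'(\Lambda_L)$ lies in $(0,1)$ and increases with $x$.

Choose $A$ with $F'(-\lambda_LA)<\zeta/2$ and $F'(\lambda_LA)>1-\zeta/2$. Define $\chi$ by $d_\epsilon=A\mu^2$. Then
$$\mu^{-2}\Lambda_L(\gamma_L\pm d_\epsilon,\epsilon)\to\pm\lambda_LA.$$
By Lemma 3, $P'(\Lambda_L)$ is less than $\zeta/2$ at $\gamma_L-d_\epsilon$ and greater than $1-\zeta/2$ at $\gamma_L+d_\epsilon$. Monotonicity gives (i) and (iii) on $|x-\gamma_L|\le\theta$. Part (c) gives (i) on the rest of $I_L$.

On $|x-\gamma_L|\le d_\epsilon$, Lemma 3 gives $P''(\Lambda_L)\ge c\mu^{-2}$. By (8),
$$Q_{xx}=\partial_h\Lambda_R\,(\partial_x\Lambda_L)^2\,P''+O(1)\le-c\mu^{-2}\le-1/\zeta.$$
So on this interval $Q_x$ decreases strictly from a value at least $-\zeta$ to a value at most $-1+\zeta$. It takes the value $\upsilon$ exactly once, which proves (ii). $\square$

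## 5. Proof of Theorem B

**The outer map.** The part of $\Gamma_0$ outside the arc $\{|X|<\ell,\ h=0\}$ stays away from $y=0$. Following orbits backward along it, from $X=-\ell$ to $X=\ell$, defines a map $h\mapsto N(h,\alpha,\epsilon)$ that is smooth up to $\epsilon=0$.

Since $Z_+$ conserves $h$, the map $N(\cdot,\alpha,0)$ is the inverse of the Poincaré map of $Z_+$. Its fixed point is the value of $h$ on $\Gamma_\alpha$, which is $Y(\alpha)$. Differentiating $N(Y(\alpha),\alpha,0)=Y(\alpha)$, we find that at $(0,0,0)$
$$N=0,\qquad N_h=\kappa\in(0,1),\qquad N_\alpha=(1-\kappa)Y'(0)>0.\tag{10}$$

Fix a small $h_1>0$ such that $0<\kappa_1\le N_h\le\kappa_2<1$ for $|h|\le h_1$ and small $(\alpha,\epsilon)$. The cycles correspond to the zeros in $[-h_1,h_1]$ of
$$\Delta=P-N.$$

**The shape of $\Delta$.** Choose $A$ with $F'(-A)<\kappa_1$ and $F'(A)>\kappa_2$. For all small $(\alpha,\epsilon)$, Lemma 3 and the monotonicity of $P'$ give
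$$\Delta_h<0\ \text{ on }[-h_1,-A\mu^2],\qquad\Delta_h>0\ \text{ on }[A\mu^2,h_1].$$
Between these intervals, $\Delta_{hh}\ge c\mu^{-2}-C>0$. Hence $\Delta$ has exactly one critical point $h_*$. It is a nondegenerate minimum, and $|h_*|<A\mu^2$.

For small $(\alpha,\epsilon)$ we also have $N(h_1)<h_1$ and $N(-h_1)<0$. Since $P(h)>\max(h,0)$, it follows that $\Delta(\pm h_1)>0$.

Thus $\Delta$ has no zero, one double zero or two simple zeros according as
$$\omega(\alpha,\epsilon):=\Delta(h_*)$$
is positive, zero or negative. In the last case, the multiplier $P'/N_h$ is less than $1$ at the lower zero and greater than $1$ at the upper zero.

**Dependence on $\alpha$.** Lemmas 1 and 3 give $\partial_\alpha P(h_*)=O(\mu^2)$. By (10),
$$\partial_\alpha\omega=\Delta_\alpha(h_*)<0$$
on a fixed interval $|\alpha|<a$. So $\omega(\cdot,\epsilon)$ has at most one zero there.

For each fixed $\hat\alpha\in\mathbb R$, Lemma 3, (10) and $\epsilon=o(\mu^2)$ give
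$$\mu^{-2}\omega(\mu^2\hat\alpha,\epsilon)\to\min_{\eta\in\mathbb R}\big(F(\eta)-\kappa\eta\big)-(1-\kappa)Y'(0)\,\hat\alpha.$$
Here we used that both minima are attained in $|\eta|\le A$. The limit changes sign as $\hat\alpha$ varies. Therefore the zero $\alpha_{SN}(\epsilon)$ exists, and
$$\lim_{\epsilon\to0}\frac{\alpha_{SN}(\epsilon)}{\epsilon^{2k/(2k+1)}}=\beta^{2/(2k+1)}\,\frac{\min_\eta\big(F(\eta)-\kappa\eta\big)}{(1-\kappa)Y'(0)}.\tag{11}$$
This is positive because $F(\eta)>\max(\eta,0)\ge\kappa\eta$. For $\epsilon>0$, the implicit function theorem shows that $\alpha_{SN}$ is continuous.

At $(h_*,\alpha_{SN})$ we have
$$\Delta=\Delta_h=0,\qquad\Delta_{hh}>0,\qquad\Delta_\alpha<0.$$
The displacement $N^{-1}(P(h))-h$ of the return map is a smooth positive multiple of $\Delta$. These are therefore the conditions for a nondegenerate saddle-node bifurcation.

**Convergence of the cycle.** Along the saddle-node cycle, $h$ increases from $h_*$ to $P(h_*)$ over $|X|\le\ell$, and both values are $O(\mu^2)$. This arc converges uniformly to the corresponding arc of $\Gamma_0$. The remaining arc converges by continuous dependence, since it stays away from $y=0$. $\square$

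## 6. Proof of Theorem A(a)

We use the planar case of Fenichel's theorem [F, J].

> Consider a smooth system $x'=\epsilon\,a(x,w,\epsilon)$, $w'=b(x,w,\epsilon)$. Suppose that at $\epsilon=0$ we have $b=0$ and $b_w<0$ along a graph $w=H_0(x)$ over a compact interval. Then for small $\epsilon\ge0$ there is a locally invariant graph $w=H(x,\epsilon)$ with $H(\cdot,0)=H_0$.
>
> On a neighbourhood independent of $\epsilon$, there is a projection onto this graph that commutes with the flow. Its $x$-component $\pi(x,w,\epsilon)$ satisfies $\pi(x,w,0)=x$, and both $H$ and $\pi$ are smooth. A point and its projection approach each other at rate $Ce^{-c\tau}$ while they stay in the neighbourhood.

We work over an interval slightly larger than $J$ and restrict to $J$ at the end.

**Inside the layer.** With $y=\epsilon w$ and the time $\tau$, system (1) is
$$x'=\epsilon\sqrt{1+w^2}\;\phi\,(1+f),\qquad w'=\sqrt{1+w^2}\,\big(1-\phi\,(1-2x-\epsilon wg)\big).$$
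For $\epsilon=0$ and $x<0$, (A1) shows that $w'$ has a unique zero $H_0(x)$, given by $\phi(H_0,0)=1/(1-2x)$. This zero is simple and attracts the whole vertical line.

Fenichel's theorem gives $S_\epsilon$. On it, $\dot x=\phi(H,\epsilon)(1+f(x,\epsilon H))$, which is a regular perturbation of the Filippov flow. For any fixed $L$, the projection extends with the same properties to $|w|\le L$: flow forward for a fixed time, project, and flow back along $S_\epsilon$.

Write the flow on $S_\epsilon$ as $x'=\epsilon V(x,\epsilon)$, where $V>0$, and put
$$\Theta=\int_{-\nu}^{\pi(x,w,\epsilon)}\frac{dx}{V(x,\epsilon)}.$$
The fibres are the level sets of $\Theta$, and $d\Theta/d\tau=\epsilon$. Also $\Theta=\Theta_0(x)+\epsilon\Theta_1(x,w,\epsilon)$, with $\Theta_0'>0$ and $\Theta_1$ smooth.

Let $p(x,y)$ be the abscissa at which the orbit of $Z_+$ (if $y\ge0$) or $Z_-$ (if $y\le0$) reaches $y=0$. For $p$ near $J$ and $|y|\le\xi$, the pair $(p,y)$ is a smooth coordinate system on each side of $y=0$, and $p=x$ on $y=0$. On the upper part of this region, $Z_+y=2X\,Z_+X\le-c$. In these coordinates, on $|y|\le L\epsilon$,
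$$\Theta=\Theta_0(p)+o(1),\qquad\Theta_p=\Theta_0'(p)+o(1),\qquad\Theta_y=O(1).\tag{12}$$

**Outside the layer.** By (A2), we can fix $L>\max|H|$ so large that, on $L\epsilon\le|y|\le\xi$, orbits move towards the layer with $|\dot y|\ge c$. Extend $\Theta$ along orbits by $d\Theta/d\tau=\epsilon$. With $y$ as the independent variable,
$$\frac{dp}{dy}=\frac{\dot p}{\dot y},\qquad\frac{d\Theta}{dy}=\frac{\epsilon}{\dot y\sqrt{y^2+\epsilon^2}},$$
where $\dot p=(1-\phi)Z_-p$ for $y>0$ and $\dot p=\phi Z_+p$ for $y<0$.

Since $\phi$ does not depend on $p$, (A2) shows that both right sides and their $p$-derivatives are $O(\epsilon/|y|)$. Moreover,
$$\int_{L\epsilon}^{\xi}\frac\epsilon y\,dy\to0.$$
By Gronwall's inequality, the orbit of $(p,y)$ enters the layer at $p_1=p+o(1)$, with $\partial p_1/\partial p=1+o(1)$. The change in $\Theta$ on the way is $o(1)$, and so is its $p$-derivative.

Thus the first two estimates in (12) hold on all of $|y|\le\xi$. So does the third, because $\Theta_y=d\Theta/dy-\Theta_p\,dp/dy$.

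By (12), $(\Theta,y)$ is a uniformly bi-Lipschitz coordinate system. The level sets of $\Theta$ are therefore uniformly Lipschitz graphs over $y$. They converge to the curves $p=\text{const}$, which are the orbits of $Z_\pm$. The flow maps level sets to level sets because $d\Theta/d\tau=\epsilon$.

**Contraction.** The distance from a point to its base point is at most $C$ times the difference of their heights. Before the point enters the layer, $d|y|/d\tau\le-c|y|$, so this distance is at most $C|y|\le Ce^{-c\tau}$.

The entry time $\tau_1$ satisfies $L\epsilon\le\xi e^{-c\tau_1}$. Afterwards, as long as the base point stays over $J$, Fenichel's estimate bounds the difference of heights by
$$C\epsilon e^{-c(\tau-\tau_1)}\le Ce^{-c\tau}.$$
This completes the proof of Theorem A. $\square$
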